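\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Topological Anderson insulator in electric circuits at arbitrary staggered potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological Anderson insulator has been predicted numerically in a Haldane circuit with random grounding inductors, for a clean circuit close to its topological transition. In this paper, we prove that the same circuit can be made a topological Anderson insulator from every point of its normal insulating phase, however large the staggered potential, by disorder of arbitrarily small variance. The inductors are drawn independently from two batches, with the same law on both sublattices. The minority batch has concentration $p$ and is tuned to a resonance at the conduction band edge. For all sufficiently small $p$, we give an explicit energy window of width proportional to $p/\ln(1/p)$ in which the averaged circuit is a trivial insulator. On an open set that fills all but a vanishing fraction of this window, the random circuit is localized and has Chern number $\pm1$. We also give a condition on the layout under which an individual sample has a true gap and index $\pm1$ throughout the window.
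\end{abstract}

\maketitle

\section{Introduction}

A topological Anderson insulator (TAI) is a phase whose nontrivial index is created by disorder. It was found in simulations of HgTe quantum wells \cite{Li}, explained by the Born renormalization of the Dirac mass \cite{Groth}, and observed with cold atoms and light \cite{Meier,Stutzer}. Zhang, Wu, Song and Jiang \cite{ZWSJ} proposed a circuit version. They built the Haldane model \cite{Haldane} from cross-connected elements \cite{Albert,Ningyuan} and made the grounding inductors random. Their simulations show a TAI when the clean gap is $0.2t$, where $t$ is the nearest hopping. A higher-order TAI has since been measured in a circuit \cite{HOTAI}.

In the Born mechanism the mass shift is governed by the variance of the disorder, so a small variance suffices only near the clean transition. Binary and diluted disorder have been studied numerically \cite{Goncalves,Orth}. Bal and Dang \cite{BalDang} and Bal \cite{Bal} justified the Born picture for continuum operators with large, rapidly oscillating potentials. Reference \cite{Bal} obtains an interface index for random potentials but does not address localization. Panati, Rojas-Molina and Rossi \cite{PRR} proved localization and delocalization results for disordered Haldane models whose clean limit is already topological.

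Impurity bands offer another route. Periodic impurity lattices can be topological in a trivial host \cite{Kimme}. Closest to our work, Seth and Kimchi \cite{Seth} obtained topological bands from random defects that break time reversal. Their mechanism needs overlapping in-gap states, and their simulations of trivial hosts use a gap $0.1t$ and density $3\%$. Alloys of a trivial host with a topological dopant can also be topological at low doping \cite{Qu,Pachhal}, and Ref.~\cite{Qu} gives evidence for a vanishing threshold. These works do not prove a mobility gap.

In this paper, we prove that the circuit of Ref.~\cite{ZWSJ} has a TAI phase for \emph{every} value of the trivial gap and \emph{every} sufficiently small impurity concentration. Both the localization and the Chern number are established in infinite volume. The disorder is a scalar on-site potential, independent and identically distributed (i.i.d.). The pure host, the fully doped lattice and the averaged lattice are all the same trivial insulator, up to a shift of energy.

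Section II sets up the model. Section III states the main theorem and treats evenly spread impurities. Section IV completes the proof for independent disorder. Section V deals with a single sample, and Sec.~VI discusses parameters and limitations.

\section{Theoretical model}

In the circuit of Ref.~\cite{ZWSJ}, each honeycomb site is a triangle of capacitors $C$. Inductors $L_1$ join nearest triangles. Inductors $L_3$ join next nearest triangles, with a cyclic permutation of the nodes. The three nodes of a site are grounded identically, each by an accurate inductor $1/(\Delta M_{A})$ or $1/(\Delta M_B)$ in parallel with a random inductor $L_W$. A Fourier transform on the triangles splits Kirchhoff's equations into a frequency-independent sector and two complex conjugate Haldane models. These have hoppings $t=1/L_1$ and $t_2=1/L_3$, phase $2\pi/3$, and eigenvalue $3\omega^2C$. We study one of the two.

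At each site $x$, let $L_W$ have nominal value $X_1$ with probability $p$, and $X_0>X_1$ otherwise. Then
\begin{equation}
H=H_0+\epsilon,\qquad \epsilon_x=\frac1{L_W}-\frac1{X_0}=Un_x+v_x,\qquad U=\frac1{X_1}-\frac1{X_0}.
\end{equation}
Here $n_x\in\{0,1\}$ marks the \emph{impurities}, and $v_x$ is due to the inductance error. We assume that the pairs $(n_x,v_x)$ are i.i.d., that $v_x$ has a bounded density for each value of $n_x$, and that
\begin{equation}\label{tol}
|v_x|\le p/\lambda^2,\qquad \lambda=\ln(1/p).
\end{equation}
This covers relative errors uniform in $[-y,y]$, as in Ref.~\cite{ZWSJ}, when $0<y/(1-y)\le X_1p/\lambda^2$.

We label unit cells by $\mathbb Z^2$ and measure $k\in[-\pi,\pi]^2$ from a Dirac point. The energy $E=3\omega^2C-3t-\Delta M_B-1/X_0$ is measured from the clean conduction band edge. In the sublattice basis $(A,B)$,
\begin{equation}
H_0(k)=\begin{pmatrix}-a&f\\ \bar f&b\end{pmatrix},\qquad
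\begin{aligned}
f(k)&=-t\big(1+e^{i(k_1+2\pi/3)}+e^{-i(k_2+2\pi/3)}\big),\\
b(k)&=2t_2\big(3-\cos k_1-\cos k_2-\cos(k_1+k_2)\big),\\
a(k)&=m+(t_2/t^2)|f(-k)|^2,
\end{aligned}
\end{equation}
with $m=\Delta M_B-\Delta M_A-9t_2$. Up to exchange of the sublattices, the normal insulator is the region $m>0$. Its gap $(-m,0)$ stays open when the off-diagonal entries are scaled to zero, so its Chern number is zero.

We have $a\ge m=a(0)$, and $b$ is comparable to $|k|^2$ on the whole zone. Near $k=0$,
\begin{equation}\label{iso}
|f|^2=t^2(k_1^2+k_1k_2+k_2^2)+O(|k|^3),\qquad b=\beta|f|^2+O(|k|^3),\qquad \beta=2t_2/t^2 .
\end{equation}
With $\av{\cdot}$ the Brillouin zone average, define
\begin{equation}
\mu=1+m\beta,\qquad g=\av{\frac{1}{a+|f|^2/b}},\qquad g_0=\frac\beta\mu,\qquad \gamma=\frac1{2\sqrt3\,\pi t^2\mu^2}.
\end{equation}

Let $G(z)=(H-z)^{-1}$. We say that $E$ lies in a \emph{mobility gap} if, for some $s\in(0,1)$ and $K,\xi<\infty$,
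\begin{equation}\label{FM}
\EE|G(x,x';z)|^s\le Ke^{-|x-x'|/\xi}
\end{equation}
for all nonreal $z$ near $E$. This implies dynamical localization near $E$ and exponential decay of $\EE|P(x,x')|$, where $P$ is the spectral projection below $E$ \cite{AG,ASFH}. The Chern number
\begin{equation}\label{Ch}
{\rm Ch}=2\pi i\,\mathcal T\big(P[[\hat x_1,P],[\hat x_2,P]]\big)
\end{equation}
is then an integer \cite{BES,AG}. Here $\mathcal T$ is the averaged trace per unit cell and $\hat x_{1,2}$ are the cell coordinates.

\section{TAI in the Haldane model with dilute impurities}

Choose the impurity strength $U$ and the energy window $I$ as
\begin{equation}\label{design}
E_*=p\lambda^{-1/5},\qquad \frac1U=g-\gamma\lambda E_*+\frac{p}{2m\mu},\qquad
I=\Big\{E:\ |E-E_*|\le\frac{p}{4m\mu\gamma\lambda}\Big\}.
\end{equation}
As $p\to0$, $U$ tends to $1/g>0$, so all inductances are positive and the variance of $\epsilon_x$ is $O(p)$.

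\begin{theorem}\label{main}
For any $t,t_2,m>0$ there are $p_0,c>0$ such that the following holds for $0<p<p_0$.

(i) The window $I$ lies in the gap of the averaged Hamiltonian $\EE H$, whose Chern number is zero.

(ii) There is an open set $I'\subset I$ with $|I\setminus I'|\le \exp(-c\lambda^{1/60})|I|$ such that every $E\in I'$ lies in a mobility gap of $H$ and has ${\rm Ch}=\pm1$. The sign is the same throughout $I'$.
\end{theorem}

Part (i) is immediate. Indeed, $\EE H=H_0+\EE\epsilon_x$ with $\EE\epsilon_x=pU+o(p)$, while $0<E=o(p)$ on $I$. Note also that $I$ belongs to the almost sure spectrum of $H$, because there are arbitrarily large regions with no impurity and nearly constant $v_x$.

The idea behind part (ii) is as follows. An $A$ impurity of strength $1/g$ has a level at the band edge. The level couples to the band through $f$, which winds once around $k=0$. A finite density of such levels can invert with the band, much as in a topological Kondo insulator \cite{Dzero}. A dipolar interaction $r^{-2}$ would spread the levels by order $p$, which is as large as this effect. By Eq.~(\ref{iso}), however, $|f|^2/b$ is continuous at $k=0$, and the dipolar term is absent. The $B$ impurities scatter with an amplitude of only $O(1/\lambda)$.

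We now give the proof. Constants in $\lesssim$, $\asymp$, $O(\cdot)$ and $c$ depend only on $t,t_2,m$, and $p$ is always small enough. Set
\begin{equation}
N=\lfloor\lambda^{1/30}\rfloor,\quad \ell=\lfloor p^{-1/2}\rfloor,\quad r_0=\ell N^{-10},\quad \Lambda=\sqrt p\,N^{-2},\quad \theta_0=\sqrt p\,N^{-4}.
\end{equation}
For $E\in I$ we have $E\asymp pN^{-6}$, so $\Lambda\asymp N\sqrt E$ and $\theta_0\asymp\sqrt E/N$.

Divide $\mathbb Z^2$ into square \emph{tiles} of side $N\ell$. A tile is \emph{good} if
\begin{itemize}
\item its number of $A$ impurities is within $N^{3/2}$ of $N^2$, and it has at most $2N^2$ $B$ impurities;
\item its impurities are at distance at least $r_0$ from each other and from its boundary.
\end{itemize}
A layout is \emph{admissible} if every tile is good and Eq.~(\ref{tol}) holds. An example is the \emph{periodic layout}, which has $v=0$ and impurities exactly on the $A$ sites of $(\lfloor\ell/2\rfloor,\lfloor\ell/2\rfloor)+\ell\mathbb Z^2$.

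\begin{lemma}\label{gap}
For an admissible layout and $E\in I$, $\|G(E)\|\lesssim\lambda/p$. If two sets $S,S'$ are separated by a strip of width $d$ parallel to a lattice axis, then
\begin{equation}\label{CT}
\|1_S\,G(E)\,1_{S'}\|\lesssim(\lambda/p)\,e^{-\theta_0d}.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in\mathbb R^2$ with $|\theta|\le\theta_0$, let $H^\theta$ be $H$ with $H_0(k)$ replaced by its analytic continuation $H_0(k+i\theta)$. We show that, for square-summable $\psi$,
\begin{equation}\label{apriori}
(H^\theta-E)\psi=\phi\quad\Longrightarrow\quad\|\psi\|\lesssim(\lambda/p)\|\phi\|.
\end{equation}
Since $(H^\theta)^\dagger=H^{-\theta}$, this gives invertibility. Equation (\ref{CT}) then follows by analytic continuation in $\theta$ \cite{CT}. By Eq.~(\ref{tol}) we may take $v=0$. Unless stated otherwise, $H_0,a,b,f,\bar f$ are now evaluated at $k+i\theta$. We use multiple-scattering equations of Foldy's type \cite{Foldy}, treating long and short waves separately.

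\emph{Step 1: the short-wave propagator.} The clean propagator is
\begin{equation}
G^0=\frac1D\begin{pmatrix}E-b&f\\ \bar f&a+E\end{pmatrix},\qquad D=D_0+E(b-a-E),\qquad D_0=ab+f\bar f .
\end{equation}
For $|k|\ge\Lambda$, $D$ equals $1+O(N^{-2})$ times the value of $D_0$ at real $k$. That value is comparable to $|k|^2$. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. With $P_A$ the projection on sublattice $A$, define
\begin{equation}
R=(1-\chi)G^0-g_0\chi P_A,\qquad\chi=\chi_0(k/\Lambda).
\end{equation}

Say that a multiplier $\Phi(k)$ has \emph{order} $\nu$ if it vanishes for $|k|\le\Lambda$ and $|\partial^j\Phi|\lesssim|k|^{\nu-|j|}$ for $|j|\le4$. Then $R_{AB}$ and $R_{BA}$ have order $-1$, and $R_{BB}$ has order $-2$. Moreover,
\begin{equation}\label{RAA}
R_{AA}=-g_0+(1-\chi)\frac{g_0D_0-b}{D}+E\,(1-\chi)\frac{1+g_0(b-a-E)}{D}.
\end{equation}
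By Eq.~(\ref{iso}), $g_0D_0-b$ vanishes to third order at the origin. So $R_{AA}$ is the sum of a constant, a multiplier of order $1$, and $E$ times a multiplier of order $-2$.

Decompose a multiplier of order $\nu$ into smooth dyadic pieces with $|k|\asymp\rho$, where $\Lambda\lesssim\rho\lesssim1$. Integration by parts bounds the kernel of each piece by $O(\rho^{2+\nu}(1+\rho|x|)^{-4})$. For an impurity $x$, the sum of $(1+\rho|x-x'|)^{-4}$ over the other impurities $x'$ is $O(N^4)$, by the tile counts. When $\rho r_0\ge1$ it is $O((\rho r_0)^{-4})$, by separation. Let $\iota$ embed functions on the impurities into functions on the lattice. Summing over $\rho$ and applying Schur's test, we find
\begin{equation}\label{off}
\|\text{off-diagonal part of }\iota^\dagger\Phi\iota\|\lesssim
N^4\times\begin{cases}r_0^{-2-\nu},&\nu=\pm1,\\ \ln N,&\nu=-2,\\ \Lambda^{-2},&\nu=-4.\end{cases}
\end{equation}

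\emph{Step 2: the impurity matrix.} Let $\Gamma=U^{-1}+\iota^\dagger R\iota$. On $A$ impurities its diagonal is $U^{-1}+\av{R_{AA}}$. At $\theta=0$ and for $|k|\ge\Lambda$,
\begin{equation}
G^0_{AA}+\frac b{D_0}=E\,\frac{|f|^2+b(b-E)}{DD_0}
=E\,\frac{1+O(|k|+E/|k|^2)}{\mu^2t^2(k_1^2+k_1k_2+k_2^2)}.
\end{equation}
The integral of $(k_1^2+k_1k_2+k_2^2)^{-1}$ over the unit circle is $4\pi/\sqrt3$. Hence
\[
\av{R_{AA}}=-g+\gamma\lambda E+O(\Lambda^2+E\ln N).
\]
Integration by parts gives $\nabla_\theta\av{R_{AA}}=i\av{(G^0_{AA}+g_0)\nabla\chi}=O(\Lambda)$, so the same estimate holds for $|\theta|\le\theta_0$. Equations (\ref{design}), (\ref{RAA}) and (\ref{off}) now give, in operator norm,
\begin{equation}\label{sigma}
\Gamma_{AA}=\frac p\sigma+O\Big(\frac pN\Big),\qquad \frac p\sigma:=\frac p{2m\mu}+\gamma\lambda(E-E_*),\qquad \frac43m\mu\le\sigma\le4m\mu .
\end{equation}
The blocks $\Gamma_{AB}$ and $\Gamma_{BA}$ are $O(\sqrt p\,N^{14})$. The diagonal of $\Gamma_{BB}$ has real part at least $c\lambda$, and its off-diagonal part is $O(N^4\ln N)$. Let $W$ equal $\sqrt p$ on $A$ impurities and $\sqrt\lambda$ on $B$ impurities. Since $\sqrt\lambda\ge N^{15}$, the matrix $\tilde\Gamma=W^{-1}\Gamma W^{-1}$ is invertible, and
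\begin{equation}\label{Ginv}
\tilde\Gamma^{-1}={\rm diag}\big(\sigma,O(1)\big)+O(1/N).
\end{equation}

Next use $\|\iota^\dagger\Phi\|^2=\|\Phi\iota\|^2=\|\iota^\dagger|\Phi|^2\iota\|$. Adding the diagonal $\av{|\Phi|^2}$ to Eq.~(\ref{off}), this is $O(\lambda)$ for $\Phi$ of order $-1$ and $O(N^8/p)$ for $\Phi$ of order $-2$. Since $R_{AA}$ is bounded,
\begin{equation}\label{Rb}
\|W^{-1}\iota^\dagger R\|+\|R\iota W^{-1}\|\lesssim\sqrt{\lambda/p},\qquad\|R\|\lesssim\Lambda^{-2}\lesssim\lambda/p .
\end{equation}

\emph{Step 3: sampling of long waves.} Let $\Pi$ project on $|k|\le2\Lambda$, and let $u=\Pi u$ be a scalar function. Then $u=\chi_0(k/2\Lambda)u$. Let $u^*$ be the convolution of $|u|$ with $\Lambda^2(1+\Lambda|x|)^{-3}$, so that $\|u^*\|\lesssim\|u\|$. Since $\Lambda N\ell\le1/N$, two points $x,x'$ of one tile satisfy
\[
|u(x)|\lesssim u^*(x'),\qquad |u(x)-u(x')|\lesssim u^*(x')/N.
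\]
Average over $x'$ in the tile and sum over impurities $x$. The sum of $|u(x)|^2$ is then $p(1+O(N^{-1/2}))\|u\|^2$ over $A$ impurities and $O(p)\|u\|^2$ over $B$ impurities. Put $T={\rm diag}(1,\sqrt E)$ and $J=W^{-1}\iota^\dagger\Pi T^{-1}$. Its two sublattice blocks obey $J_A^\dagger J_A=\Pi+O(N^{-1/2})$ and $\|J_B\|\lesssim\sqrt{p/(\lambda E)}\lesssim1/N$. By Eq.~(\ref{Ginv}),
\begin{equation}\label{self}
J^\dagger\tilde\Gamma^{-1}J=\sigma P_A\Pi+O(N^{-1/2}).
\end{equation}

\emph{Step 4: the long-wave equation.} Put $q=U\iota^\dagger\psi$, so that $(H_0-E)\psi=\phi-\iota q$. Define
\begin{equation}\label{udef}
u=\psi-R(\phi-\iota q)=\chi Z\psi,\qquad Z=1+g_0P_A(H_0-E).
\end{equation}
For $|k|\le2\Lambda$ we have $\kappa:=\det Z=1-g_0(a+E)=1/\mu+O(\Lambda)$, and
\begin{equation}
\mathcal D:=(H_0-E)Z^{-1}=\begin{pmatrix}-(a+E)/\kappa&f/\kappa\\ \bar f/\kappa&\ b-g_0f\bar f/\kappa-E\end{pmatrix}.
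\end{equation}
The last entry is $-E+O(\Lambda^3)$, by Eq.~(\ref{iso}). We have $\mathcal Du=\chi(\phi-\iota q)$, and restricting Eq.~(\ref{udef}) to the impurities gives $\Gamma q=\iota^\dagger u+\iota^\dagger R\phi$. In terms of $\tilde u=Tu$ and $\tilde q=Wq$, these equations read
\begin{equation}\label{sys}
T^{-1}\mathcal DT^{-1}\tilde u+\chi J^\dagger\tilde q=T^{-1}\chi\phi,\qquad
\tilde\Gamma\tilde q=J\tilde u+W^{-1}\iota^\dagger R\phi .
\end{equation}
Eliminate $\tilde q$. By Eq.~(\ref{self}) and $\theta_0/\sqrt E\lesssim1/N$, the resulting operator on the range of $\Pi$ is
\begin{equation}
\begin{pmatrix}\sigma\chi-m\mu&\mu f(k)/\sqrt E\\ \mu\bar f(k)/\sqrt E&-1\end{pmatrix}+O(N^{-1/2}),
\end{equation}
where $k$ is now real. For $|k|\le\Lambda$, the diagonal entries of this Hermitian matrix are $\sigma-m\mu\ge m\mu/3$ and $-1$. Their signs are opposite, so the inverse is bounded. For $\Lambda\le|k|\le2\Lambda$, the off-diagonal entries have modulus at least $cN$, and the inverse is again bounded.

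Equations (\ref{Rb}) and (\ref{sys}), with $E^{-1/2}\lesssim\sqrt{\lambda/p}$, therefore give $\|\tilde u\|+\|\tilde q\|\lesssim\sqrt{\lambda/p}\,\|\phi\|$. Substitution in $\psi=T^{-1}\tilde u+R\phi-R\iota W^{-1}\tilde q$ proves Eq.~(\ref{apriori}).
\end{proof}

\begin{lemma}\label{per}
The periodic layout has ${\rm Ch}=\pm1$ for $E\in I$.
\end{lemma}

\begin{proof}
Place an impurity at the origin and let $k\in[-\pi/\ell,\pi/\ell]^2$. The clean supercell Bloch matrix has $\ell^2$ eigenvalues $\le-m$ and $\ell^2$ eigenvalues $\ge0$. The impurity is a positive perturbation of rank one. At energy $-m/2$, the ratio of the perturbed and clean determinants is $1$ plus $U$ times a Riemann sum for the $AA$ propagator. As $p\to0$ it tends, uniformly in $k$, to
\begin{equation}
1-\frac1g\av{\frac1{a-m/2+|f|^2/(b+m/2)}}<0 .
\end{equation}
By interlacing, exactly $\ell^2-1$ bands lie below $-m/2$. On the span of the $\ell^2-1$ sites of type $A$ without an impurity, $H\le-m$ as a quadratic form. Projecting this fixed space onto the lower bands is therefore injective, and it trivializes their bundle.

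By Lemma~\ref{gap}, the number of eigenvalues below $E$ does not depend on $k$. At $k=0$ it is at least $\ell^2$, because the constant function on $B$ is an eigenvector with eigenvalue $0$. At the zone corner it is at most $\ell^2$, because all clean conduction energies there are at least $b\gtrsim\ell^{-2}\gg E$. So exactly one band $\nu(k)$ lies in $(-m/2,E)$.

Let $w(k)$ be the amplitude of its eigenvector on the impurity. This defines a section of the dual line bundle. If $w(k)=0$, the eigenvector is a clean Bloch wave. Its energy forces it to be the conduction wave of momentum $k$, since all other folded momenta have $b\gtrsim\ell^{-2}$. Its $A$ component vanishes, so $f(k)=0$ and $k=0$.

Near $k=0$, let $(u_A,u_B)$ be the Fourier amplitudes of the eigenvector at momentum $k$, in the smooth gauge $u_B>0$. They satisfy
\[
-(a+\nu)u_A+fu_B=-Uw/\ell,\qquad \bar fu_A+(b-\nu)u_B=0.
\]
Eliminating $u_A$ gives
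\begin{equation}
-(U/\ell)\,w\bar f=\big[(a+\nu)(b-\nu)+|f|^2\big]u_B .
\end{equation}
The right side is real, and the left side is nonzero for small $k\ne0$. Thus $w$ has the winding number of $f$, which is $\pm1$ by Eq.~(\ref{iso}). The section has a single zero, of index $\pm1$, which proves the lemma.
\end{proof}

\section{Understanding independent disorder in the circuit}

An i.i.d.\ layout contains close pairs and voids, which put states into the gap. We control them by a multiscale argument in the manner of Refs.~\cite{FS,Spencer}. The gap is only of order $p/\lambda$, so we first need a cutoff whose error is of order $p$.

We call $\psi$ a \emph{solution in} $\Omega$ if $(H-E)\psi=0$ at all interior sites of $\Omega$, meaning those whose hopping neighbors all lie in $\Omega$. The other sites of $\Omega$ form $\partial\Omega$. We write $H_\Omega$ for the restriction of $H$, $G_\Omega$ for its resolvent, and $\|\psi\|_\Omega$ for the norm on $\Omega$.

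\begin{lemma}\label{cut}
Let $F\subset F'$ be concentric squares. Suppose that the frame $F'\setminus F$ has width at least $\ell$ and contains at most $Y$ impurities, with $Y\ge1$. Let $\psi$ be a solution in $F'$ with $E\in I$. Then there is $\tilde\psi$, equal to $\psi$ on $F$ and supported in the interior of $F'$, such that $(H-E)\tilde\psi$ is supported in the frame and
\[
\|(H-E)\tilde\psi\|\lesssim pY^2\|\psi\|_{F'\setminus F}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_{F'\setminus F}=1$. If $\ell/Y=O(1)$, a sharp cutoff suffices. Otherwise the frame contains a square ring of width $r\asymp\ell/Y$ without impurities. On this ring $H_0\psi=(E-v)\psi$, and $|E-v|\le p\lesssim r^{-2}$. The cutoffs below have first differences $O(r^{-1})$ and second differences $O(r^{-2})$.

Let $\zeta$ be supported inside the ring and equal to 1 on its middle half. With $S={\rm diag}(-1,1)$ and $\nabla$ the lattice gradient,
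\[
{\rm Re}\langle S\zeta\psi,H_0\zeta\psi\rangle=\langle\zeta\psi_A,a\zeta\psi_A\rangle+\langle\zeta\psi_B,b\zeta\psi_B\rangle\gtrsim\|\zeta\psi_A\|^2+\|\nabla(\zeta\psi_B)\|^2 .
\]
On the left insert $H_0\zeta\psi=[H_0,\zeta]\psi+(E-v)\zeta\psi$. The terms with $a$ and $b$ reduce to double commutators and are $O(r^{-2})$. The terms with $f$ and $\bar f$ are $O(r^{-1}\|\zeta\psi_A\|+r^{-2})$, once $\zeta$ is moved onto $\psi_A$. Hence $\psi_A$ and $\nabla\psi_B$ have norm $O(r^{-1})$ on the middle of the ring.

Let $\Theta$ fall from 1 to 0 well within this middle part. Set
\[
\tilde\psi=\Theta\psi+(h,0),\qquad h=m^{-1}[f,\Theta]\psi_B.
\]
Then $\|h\|\lesssim r^{-1}$, $\|\nabla h\|\lesssim r^{-2}$, and
\[
(H-E)\tilde\psi=\begin{pmatrix}-[a,\Theta]\psi_A+(m-a)h+(v-E)h\\ [\bar f,\Theta]\psi_A+[b,\Theta]\psi_B+\bar fh\end{pmatrix}.
\]
At $k=0$, $m-a$ and $\bar f$ vanish, and $b$ vanishes to second order. So every term is $O(r^{-2})=O(pY^2)$.
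\end{proof}

To identify the Chern number, we interpolate between the periodic and i.i.d.\ layouts. Give each site four independent variables: a Bernoulli($p$) variable, a label uniform in $(0,1)$, and one error $v_x$ for each value of $n_x$. For $\tau\in[0,1]$, let $n_x$ be the Bernoulli variable if the label is at most $\tau$, and the periodic value otherwise. The potentials remain independent, with bounded densities and an $\ell$-periodic law. The model of Theorem~\ref{main} is $\tau=1$.

Group the tiles into nested square \emph{blocks}, with $30^jN^4$ tiles per side at level $j\ge0$. For a block or a square array of blocks $Q$, let $Q^+$ be $Q$ together with one surrounding layer of blocks of the same level. Call a level-$j$ block $Q$ \emph{regular} if every solution in $Q^+$ obeys
\begin{equation}
\|\psi\|_Q\le\eta_j\|\psi\|_{Q^+},\qquad\eta_j=\exp(-2^j\sqrt N).
\end{equation}
This event depends only on the potential in $Q^+$. Let $\pi_j$ be the probability that it fails.

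\begin{lemma}\label{msa}
There is $I_0\subset I$ with $|I\setminus I_0|\le e^{-c\sqrt N}|I|$ such that $\pi_j\le2^{-2^j}$ for all $j\ge0$, $E\in I_0$ and $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
\emph{Level zero.} By Bernstein's inequality, the counting conditions fail in a tile with probability at most $e^{-cN}$. The expected number of impurities too near its boundary is $O(pN\ell r_0)=O(N^{-9})$. The expected number of close pairs is $O(N^2pr_0^2)=O(N^{-18})$. So all $9N^8$ tiles of $Q^+$ are good with probability $1-O(1/N)$, uniformly in $\tau$.

In that case, continue the layout by the periodic one outside $Q^+$, which makes it admissible. Apply Lemma~\ref{cut} to the outer half of $Q^+\setminus Q$, with $Y\lesssim N^{10}$. Split $(H-E)\tilde\psi$ into four parts, each separated from $Q$ by a strip of width at least $2N^5\ell/5$. Equation (\ref{CT}) gives $\|\psi\|_Q\lesssim\lambda N^{20}e^{-N/3}\|\psi\|_{Q^+}$. Since $\lambda\asymp N^{30}$, the block is regular. Thus $\pi_0\lesssim1/N$.

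\emph{Exceptional energies.} Call a $7\times7$ array $\Omega$ of level-$j$ blocks \emph{resonant} if it has more than $\eta_j^{-1/10}$ impurities, or if $H_\Omega$ has an eigenvalue within $p\eta_j^{1/4}$ of $E$. Put $V_j=p|\Omega|\asymp900^jN^{10}$. Let $Y$ count the sites of $\Omega$ that are impurities at $\tau=0$ or at $\tau=1$. Then $\EE Y^2\lesssim V_j^2$, and $H_\Omega$ takes at most $Y+1$ values as $\tau$ varies.

Each of these matrices has $O(V_j+Y)$ eigenvalues in $[-p,p]$. To see this, note that $H_0\le-m$ on sublattice $A$. By the min-max principle, the number of clean eigenvalues in $[-2p,2p]$ is at most the number of eigenvalues of $b_\Omega$ in $[0,2p]$. By Jensen's inequality, this is at most
\[
e^2\,{\rm Tr}\,e^{-b_\Omega/p}\le e^2|\Omega|\av{e^{-b/p}}\lesssim V_j.
\]
The errors $v_x$ move eigenvalues by less than $p$, and the impurities have rank at most $Y$. It follows that
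\begin{equation}
\int_I\mathbb P(\Omega\text{ is resonant for some }\tau)\,dE\lesssim pV_j^2\eta_j^{1/4}+|I|V_j\eta_j^{1/10}\lesssim p\,\eta_j^{1/11}.
\end{equation}
Let $I_0$ be the set of energies at which this probability is at most $\eta_j^{1/22}$ for every $j$. Markov's inequality gives $|I\setminus I_0|\lesssim p\sum_j\eta_j^{1/22}$. Since $|I|\asymp pN^{-30}$, this is at most $e^{-c\sqrt N}|I|$.

\emph{Induction.} Let $Q$ have level $j+1$, and measure distances in level-$j$ blocks with the maximum norm. Suppose that $Q^+$ contains no resonant array, and no two disjoint sets $Q_1^+,Q_2^+$ with $Q_1,Q_2$ irregular of level $j$. Then all irregular level-$j$ blocks $Q'$ with $Q'^+\subset Q^+$ lie in one $5\times5$ array $F$.

Let $\psi$ be a solution in $Q^+$, and let $Q'$ be a level-$j$ block whose $6$-neighborhood lies in $Q^+$. We claim that
\begin{equation}\label{step}
\|\psi\|_{Q'}\le15\,\eta_j^{1/2}\max_{{\rm dist}(Q'',Q')\le6}\|\psi\|_{Q''}.
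\end{equation}
If $Q'$ is outside $F$, this follows from regularity. If it is inside, then $F^+$ is not resonant, and Lemma~\ref{cut} gives
\[
\|\psi\|_F\le\|G_{F^+}(E)\|\,\|(H-E)\tilde\psi\|\le O\big(\eta_j^{-1/4-1/5}\big)\|\psi\|_{F^+\setminus F}\le\eta_j^{-1/2}\|\psi\|_{F^+\setminus F}.
\]
The 24 blocks of $F^+\setminus F$ are regular, which gives Eq.~(\ref{step}).

Starting from any level-$j$ block in $Q$, Eq.~(\ref{step}) can be applied five times. So $\|\psi\|_Q\le30\cdot15^5\eta_j^{5/2}\|\psi\|_{Q^+}\le\eta_{j+1}\|\psi\|_{Q^+}$, and $Q$ is regular. Independence now yields
\[
\pi_{j+1}\le K_0\pi_j^2+K_0\eta_j^{1/22},
\]
with an absolute constant $K_0\ge1$. For large $N$, induction gives $K_0\pi_j\le2^{-2^j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We use two estimates of the fractional moment method \cite{AM,ASFH}. They hold for finite-range hopping and independent potentials with uniformly bounded densities and supports. Their constants $K$ may depend on $p$ and on the error laws, but not on $\tau$, on $\Omega$, or on $z$ in a bounded set.

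First, for each $s\in(0,1)$, $\EE|G_\Omega(x,x';z)|^s\le K$. This holds even if only $\epsilon_x$ and $\epsilon_{x'}$ are averaged. Second, fix a sufficiently small $s<1/2$. For a square $\Omega\ni x$ and ${\rm dist}(x',\Omega)>K$,
\begin{equation}\label{iter}
\EE|G(x,x';z)|^s\le K|\Omega|^3\max_{x_1\in\partial\Omega}\EE|G_\Omega(x,x_1;z)|^s\max_{{\rm dist}(x'',\Omega)\le K}\EE|G(x'',x';z)|^s .
\end{equation}
This is the iteration step of the finite-volume criterion in Ref.~\cite{ASFH}. We recall its derivation, which does not require identical laws. Let $\Omega'$ be $\Omega$ together with its neighbors. Two resolvent identities give
\[
G(x,x')=\sum G_\Omega(x,x_1)H_{x_1x_2}G(x_2,x_3)H_{x_3x_4}G_{\Omega'^c}(x_4,x'),\qquad x_2,x_3\in\Omega'\setminus\Omega .
\]
Averaging over $\epsilon_{x_2},\epsilon_{x_3}$ bounds the middle factor, and the two outer factors are independent. A third resolvent identity and the decoupling lemma of Ref.~\cite{ASFH} replace $G_{\Omega'^c}$ by $G$.

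Fix $E\in I_0$. Take $\Omega=Q^+$, where $Q$ is the level-$j$ block containing $x$. For $x_1\in\partial\Omega$, the function $G_\Omega(\cdot,x_1;E)$ exists almost surely and is a solution in $\Omega$. Use regularity where it holds, and the Cauchy--Schwarz inequality where it fails. The first estimate, with exponents $s$ and $2s$, then gives
\begin{equation}
\EE|G_\Omega(x,x_1;E)|^s\le K\big(\eta_j^s|\Omega|+\pi_j^{1/2}\big).
\end{equation}
By Lemma~\ref{msa}, this decays doubly exponentially in $j$, while $|\Omega|$ grows like $900^j$. So for some $j$, the factor in front of the last maximum in Eq.~(\ref{iter}) is at most $1/4$ at $z=E$, for all $x$ and $\tau$.

At fixed $j$, the finite-volume moment is a convex combination of finitely many moments conditioned on the impurity pattern. Each of these is independent of $\tau$. Each is also continuous in $z$, by uniform integrability. The factor therefore stays below $1/2$ in a complex neighborhood of $E$, for all $\tau$. Iterating Eq.~(\ref{iter}) proves Eq.~(\ref{FM}) there, uniformly in $\tau$. Let $I'$ be the part of the interior of $I$ covered by these neighborhoods. It is open and has the stated measure.

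Finally, fix $E\in I'$. We show that ${\rm Ch}$ is continuous in $\tau$, in the spirit of Ref.~\cite{RSB}. As $\tau'\to\tau$, the Hamiltonians converge strongly, almost surely. Also $E$ is almost surely not an eigenvalue at $\tau$, so the matrix elements of $P$ converge. Equation (\ref{Ch}) is a sum of terms $\EE[P(x,x')P(x',x'')P(x'',x)]$ with polynomial weights. Each term is bounded by $(\EE|P(x,x')|\,\EE|P(x'',x)|)^{1/2}$, which decays exponentially and uniformly in $\tau$. Dominated convergence gives continuity, so the integer ${\rm Ch}$ is constant in $\tau$.

At $\tau=0$ we can scale $v$ to zero without closing the gap, by Lemma~\ref{gap}. Lemma~\ref{per} then gives ${\rm Ch}=\pm1$. The sign does not depend on $E$, because $I$ lies in a single gap of the periodic layout.
\end{proof}

\section{Detection of the TAI in one circuit sample}

Reference \cite{ZWSJ} proposes to detect the TAI in one disordered sample, through impedances and edge voltages. Since the position of every component is known, admissibility can be checked before the circuit is built. It guarantees the phase with no ensemble average and no exceptional energies.

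For a single layout we use the index ${\rm Tr}(P-\mathcal UP\mathcal U^\dagger)^3$, where $\mathcal U=e^{i\arg(x-x_0)}$ and $x_0\notin\mathbb Z^2$. In a spectral gap it is an integer, and it is unchanged by compact perturbations of $P$. For periodic systems it equals the Chern number, up to a sign convention \cite{ASS}.

\begin{theorem}\label{one}
For $p<p_0$, every admissible layout has no spectrum within $cp/\lambda$ of $I$, and has index $\pm1$ at every $E\in I$.
\end{theorem}

\begin{proof}
The gap is given by Lemma~\ref{gap}. Replace all tiles outside a large square by periodic ones. The new layout is admissible and differs from the periodic layout by a finite-rank term. Their projections thus differ by a compact operator, and the index is $\pm1$ by Lemma~\ref{per}. As the square grows, the Hamiltonians converge strongly to $H$ with a common gap. The projection kernels therefore converge and obey a common exponential bound. Under such a bound the series for the trace converges absolutely \cite{ASS}, so the indices converge by dominated convergence.
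\end{proof}

Random admissible layouts are easy to produce. One draws each tile from the i.i.d.\ law and redraws the fraction $O(N^{-9})$ that is not good. For such a layout, bulk transfer impedances in the Haldane sector decay exponentially, by Eq.~(\ref{CT}). Bulk and edge conductances agree in any spectral gap \cite{EG}, so a half-plane sample carries one net chiral edge channel in that sector. The conjugate sector carries the opposite one.

\section{Discussion and conclusion}

The design values in Eq.~(\ref{design}) have a simple form. The identity $|f(k)|^2+|f(-k)|^2=t^2b(k)/t_2$ gives $\av{|f|^2/b}=t^2/(2t_2)$, and $\av a=m+3t_2$. By Jensen's inequality and the definition of $I$,
\begin{equation}
m<\lim_{p\to0}U=\frac1g\le m+3t_2+\frac{t^2}{2t_2},\qquad
|I|=\sqrt3\,\pi\Big(\frac{t^2}m+2t_2\Big)\frac p{\ln(1/p)} .
\end{equation}
For the values $t_2=m=0.2t$ of Ref.~\cite{ZWSJ}, the limiting impurity strength is at most $3.3t$. The coefficient of $p/\ln(1/p)$ stays above $2\sqrt3\,\pi t_2$ for every $m$.

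Reference \cite{ZWSJ} found that its TAI disappears at large error ratio, where the potential is concentrated near one value. Theorem~\ref{main} concerns a different family of distributions, and it shows that such concentration is not itself an obstruction. An arbitrarily small weight placed at the resonance is enough.

The result has limitations. It is asymptotic: $p_0$ depends on $t,t_2,m$, and the value obtainable from this proof is far too small for a circuit board. We have not determined how large $p$ can be. The impurity strength must be tuned, and the inductance errors must satisfy Eq.~(\ref{tol}). As in Ref.~\cite{ZWSJ}, the components are lossless and the three grounding inductors of a site are matched. For i.i.d.\ layouts we make no claim on the small set $I\setminus I'$.

To summarize, every normal insulator of the Haldane circuit becomes a TAI under suitable i.i.d.\ grounding inductors of arbitrarily small on-site variance. The phase has a mobility gap and Chern number $\pm1$. There is no upper limit on the staggered potential and no positive threshold for the impurity concentration.

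\end{document}
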